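\documentclass[aps,prl,twocolumn,floatfix,reprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\begin{document}

\title{Floquet band nodes of arbitrary winding number in phase-modulated
spin-orbit coupled Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Band nodes carry integer winding numbers, and a periodic drive can change
both these numbers and the bands to which they belong. In a Fermi gas with
two-dimensional Raman spin-orbit coupling, fast modulation has moved a Dirac
point of unit winding from the lower to the upper pair of dressed bands, but
the limits of such control have remained open. Here we prove, without a
high-frequency expansion, that modulating only the phases of the three Raman
lasers can create a node of any winding number, at a prescribed momentum and
in any of the three quasienergy gaps. The largest attainable winding number
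grows linearly with the ratio of Raman coupling to driving frequency: we
obtain upper and lower bounds that agree up to a constant factor. We also
give two explicit drives. A square wave transfers the Dirac point between
band pairs without displacing it, exactly at finite frequency, and a
four-step drive turns it into a quadratic band touching.
\end{abstract}

\maketitle

The topology of a band structure changes at points where bands touch.
Periodic driving is a flexible way to create and move such points
\cite{Oka,Goldman,Eckardt}, and it supplies an additional gap, at the edge of
the quasienergy zone, that static systems lack \cite{Rudner}. Most drives are
designed in the high-frequency limit. Numerical design methods now reach
beyond this limit \cite{Castro,Flow}, but they do not say which band
structures are attainable at a given coupling strength and frequency.

Ultracold atoms are well suited to this question, because the charge of a
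single node can be measured. Winding numbers $1$ and $2$ have been observed
in a honeycomb lattice \cite{Brown}. In driven lattices, nodes with these
charges have been predicted to braid through all quasienergy gaps
\cite{Slager}, and related transfers have been realized in photonic networks
\cite{Hu}. Driving also produces large invariants of gapped bands, through
repeated band inversions or multiphoton resonances \cite{Perez,ZhangPRL,Shi}.
The familiar route to a single node of large winding $N$, however, is chiral
stacking, which uses $2N$ bands \cite{Min}.

Two-dimensional (2D) spin-orbit coupling (SOC) needs only three spin states
and three Raman lasers \cite{Juz,Campbell}. Its Dirac point has been observed
\cite{Huang16}, gapped \cite{Meng} and characterized by interferometry
\cite{Valdes}. Huang \textit{et al.} \cite{Huang18} modulated the Raman
detunings sinusoidally and saw the Dirac point leave the lower two bands and
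reappear between the upper two. In their high-frequency description the drive
rescales the Raman couplings. The node therefore keeps unit winding, and it
changes bands by passing through infinite momentum.

In this paper, we study theoretically what the same three lasers can do at
constant intensity when their phases follow an arbitrary periodic waveform.
Every winding number turns out to be possible in every gap, and the largest
one is of order $\Omega/\omega$, the Raman coupling divided by the driving
frequency, when this ratio is large. To our knowledge, neither the
construction nor the matching bound was known. The construction treats
momentum as the parameter of an ensemble of spins, an idea from robust
quantum control \cite{Li,Cao}. For winding numbers $1$ and $2$ we also find
short drives in closed form.

{\Large Results}

We set $\hbar=1$. The motion in the plane of the lasers is governed by
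\begin{eqnarray}
H&=&\sum_{j=1}^{3}\left[\frac{(\mathbf k-\mathbf q_j)^2}{2m}+\delta_j\right]
|j\rangle\langle j|\nonumber\\
&&-\sum_{j\neq j'}\frac{\Omega_{jj'}}{2}
e^{i[\theta_j(t)-\theta_{j'}(t)]}|j\rangle\langle j'|.\label{H}
\end{eqnarray}
The wave vectors $\mathbf q_j$ are the vertices of a nondegenerate triangle,
the detunings $\delta_j$ are static, and the couplings
$\Omega_{jj'}=\Omega_{j'j}$ are real and nonzero. Their smallest and largest
magnitudes are $\Omega_{\min}$ and $\Omega_{\max}$. The phases $\theta_j(t)$
are arbitrary measurable functions of period $T=2\pi/\omega$. The drive of
Ref.~\cite{Huang18} corresponds to $\theta_1=0$,
$\theta_2=(\delta_m/\omega)\sin\omega t$ and
$\theta_3=(\delta_m/\omega)\sin(\omega t+\phi_0)$.

We drop the scalar part of $H$, which affects neither eigenstates nor band
splittings. Then $H=D(\mathbf k)+V(t)$, where $V$ is the Raman term and
$D=\mathrm{diag}(d_1,d_2,d_3)$ is traceless. The map $\mathbf k\mapsto D$ is
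affine and one to one onto the real traceless diagonal matrices. The
one-period propagator $U(\mathbf k)\in SU(3)$ has eigenvalues $e^{-iE_aT}$,
with $E_1\le E_2\le E_3\le E_1+\omega$ and $\sum_aE_a=0$. The three
inequalities define the lower, upper and zone-edge gaps.

We call a waveform symmetric if $\theta_j(-t)=-\theta_j(t)$ for a suitable
time origin. Then $U$ is a symmetric matrix and has a real eigenbasis. By a
node we mean an isolated touching of exactly two bands. Near a node, in a real
analytic frame, these bands have an effective Hamiltonian
$h_0+h_x\sigma_x+h_z\sigma_z$. The winding number $N$ is the absolute number
of turns of $h_z+ih_x$ around the node. It equals twice the magnitude of the
patch Euler class \cite{Ahn}.

\emph{Nodes of arbitrary winding number}: Our main result has two parts, both
proved in the Supplementary Information.

(i) For all static detunings and all symmetric waveforms, every node obeys
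\begin{equation}
N\le 39\,\frac{\Omega_{\max}}{\omega}+13.\label{upper}
\end{equation}

(ii) Choose any momentum $\mathbf k_0$, any real $\alpha$ with
$3\alpha\notin2\pi\mathbb Z$, and any positive integer
\begin{equation}
N\le\frac{\Omega_{\min}}{1200\,\omega}.\label{lower}
\end{equation}
There exist static detunings, a number $\epsilon>0$ and a symmetric waveform
for which
\begin{equation}
U(\mathbf k)=e^{-i(\alpha\Lambda+\epsilon M_N)}+O(|\kappa|^{N+1}).
\label{target}
\end{equation}
The waveform has finitely many steps per period, and all its phases are
multiples of $\pi/2$. Here $\kappa=(k_x-k_{0x})+i(k_y-k_{0y})$,
$\Lambda=\mathrm{diag}(1,1,-2)$, and
\begin{equation}
M_N=\begin{pmatrix}
\mathrm{Re}\,\kappa^N&\mathrm{Im}\,\kappa^N&0\\
\mathrm{Im}\,\kappa^N&-\mathrm{Re}\,\kappa^N&0\\
0&0&0\end{pmatrix}.
\end{equation}

Equation (\ref{target}) describes a node of winding number exactly $N$ at
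$\mathbf k_0$. It lies in the upper gap for $0<\alpha<2\pi/3$, in the
zone-edge gap for $2\pi/3<\alpha<4\pi/3$, and in the lower gap for
$4\pi/3<\alpha<2\pi$. The momentum of the node, its gap, its distance from the
third band and its charge can thus be chosen independently. For fixed ratios
of the three couplings, the shortest period that supports winding $N$ is of
order $N/\Omega$ as $N\to\infty$.

The bound (i) arises because the discriminant of $U$ is an entire function of
momentum whose growth rate is set by $T$, so it cannot have an arbitrarily
flat zero. The drive in (ii) is an echo. A chirped pulse sequence permutes the
three spin states cyclically, exactly through order $N$ in momentum, in a time
proportional to $N$. Three such permutations cancel the momentum dependence,
and a short additional block then imprints $M_N$.

\emph{Transfer of the Dirac point at fixed momentum}: For $N=1$ a much simpler
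drive suffices. We take $\eta=\Omega_{12}\Omega_{13}\Omega_{23}<0$, as in the
experiment. Let $|u\rangle$ be the real unit vector along
$(\Omega_{23}^{-1},\Omega_{13}^{-1},\Omega_{12}^{-1})$, and let
\begin{equation}
s=-\frac{\eta}{2}\left(\Omega_{12}^{-2}+\Omega_{13}^{-2}+\Omega_{23}^{-2}
\right)>0.
\end{equation}
Then $su_ju_{j'}=-\Omega_{jj'}/2$. At the momentum $\mathbf k_D$ where
$d_j=s(u_j^2-1/3)$, the Hamiltonian is
\begin{equation}
H=s|u(t)\rangle\langle u(t)|-\frac s3,\qquad
u_j(t)=u_je^{i\theta_j(t)}.\label{bright}
\end{equation}
Without driving, the two states orthogonal to $|u\rangle$ form the Dirac point
of the lower bands.

Suppose that all $u_j^2<1/2$. These three numbers are then the sides of a
nondegenerate triangle, so there are angles $\vartheta_j$ with
$\sum_ju_j^2e^{2i\vartheta_j}=0$. The states
$|\pm\rangle=\sum_ju_je^{\pm i\vartheta_j}|j\rangle$ are orthogonal. We set
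$\theta_j=\vartheta_j$ for half of the period and $\theta_j=-\vartheta_j$ for
the other half, which is a symmetric waveform. The two Hamiltonians commute at
$\mathbf k_D$. The quasienergies there are therefore exactly
\begin{equation}
s/6,\quad s/6,\quad -s/3\pmod\omega
\end{equation}
at every frequency. With
$\Delta_j=d_j(\mathbf k)-d_j(\mathbf k_D)$, the degenerate pair splits to
first order by
\begin{equation}
2\left|\frac{\sin\chi}{\chi}\right|\,
\Big|\sum_ju_j^2e^{2i\vartheta_j}\Delta_j\Big|,\qquad
\chi=\frac{\pi s}{2\omega}\label{cone}
\end{equation}
(see \textbf{Methods}). This is a Dirac cone unless $s/\omega$ is an even
integer. It sits at the undriven position $\mathbf k_D$, in the upper gap for
$s/\omega<2$, the zone-edge gap for $2<s/\omega<4$, and the lower gap for
$4<s/\omega<6$.

For $\omega>s$, no waveform that makes the upper two bands touch at
$\mathbf k_D$ separates them from the lowest band by more than $s/2$. The
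square wave attains this value. The couplings of Ref.~\cite{Huang18} are
$(\Omega_{12},\Omega_{13},\Omega_{23})=(5.46,4.62,-4.2)E_r$, where $E_r$ is
the recoil energy. They give $u_j^2\approx(0.41,0.34,0.24)$, so the triangle
exists, and $s/2\approx3.6E_r$. At the frequency used there, $\omega=11.8E_r$,
we have $\sin\chi/\chi\approx0.85$.

\emph{Quadratic band touching}: Now let the three couplings have equal
magnitude $\Omega$, so that $s=3\Omega/2$. The settings $\theta_j=2\pi lj/3$
with $l=0,\pm1$ turn $|u(t)\rangle$ into three orthogonal states $|l\rangle$.
We apply $l=+1,0,-1,0$ for times $a/s,b/s,a/s,b/s$. The states $l=\pm1$ are
degenerate at $\mathbf k_D$, and their linear coupling vanishes when
\begin{equation}
a=2\pi-2\arctan(b/2).\label{quad}
\end{equation}
For all $b>0$ outside a discrete set, including all sufficiently small $b$,
the result is a node with $N=2$ (see \textbf{Methods}). Small $b$ corresponds
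to $\omega\approx3\Omega/4$, far above the frequency required by
Eq.~(\ref{lower}).

\emph{Role of the waveform symmetry}: The sinusoidal drive is symmetric for
$\phi_0=0$ and $\pi$. For other relative phases it acts like elliptically
polarized light on graphene \cite{Oka}. To leading order in $\delta_m$, and
for noninteger $s/\omega$, it opens a gap
\begin{equation}
E_g=\frac{\delta_m^2s^2\,|u_1u_2u_3\sin\phi_0|}{\omega\,|\omega^2-s^2|}.
\label{gap}
\end{equation}
For the parameters above and $\phi_0=\pi/2$, the phase mainly used in
Ref.~\cite{Huang18}, this gives $E_g\approx1.3(\delta_m/\omega)^2E_r$. The
touching under weak sinusoidal modulation is then only approximate, whereas
the nodes constructed here are exact degeneracies of Eq.~(\ref{H}).

{\Large Discussions}

A sufficiently small error that keeps the waveform symmetric, such as a finite
symmetric rise time, cannot change the winding on a fixed circle around a
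node. It displaces a Dirac point, and it generically splits a higher node into
Dirac points with the same total winding. A small term $\mu\sigma_y$ instead
opens a gap and concentrates a Berry flux close to $\pm N\pi$ near the node.
Reversing $\mu$ transfers $N$ units of Chern number between the two bands. For
the square wave, a duty cycle $1/2+x$ supplies such a term with $|\mu|=|x|s$,
without any change of laser polarization. The dispersions could be measured by
spin-injection spectroscopy \cite{Huang18}, and the winding by transport
through the node \cite{Brown}.

Our results concern the single-particle model (\ref{H}), and we report no
experiment or simulation. Only the linear scaling in Eqs.~(\ref{upper}) and
(\ref{lower}) is sharp, since the constants are far apart. Part (ii) is an
existence proof. It gives no lower bound on $\epsilon$ and no upper bound on
the number of steps, so its nodes may be hard to resolve for large $N$. The
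two-step and four-step drives are explicit, and the first works at the
couplings and frequency already used in the laboratory.

In conclusion, phase modulation of three Raman lasers can place a node of any
winding number in any Floquet gap of a gas with 2D SOC. No further spin states
or lattice potentials are needed. For large winding numbers, a driving period
proportional to the winding number is both necessary and sufficient.

{\Large Methods}

\emph{Square-wave drive}: Apart from a common phase, $|\pm\rangle$ evolves at
$\mathbf k_D$ with the factor $e^{-i\varphi_\pm(t)}$, where $\varphi_\pm/s$ is
the time spent so far in that setting. We average
$\Delta=\mathrm{diag}(\Delta_j)$ in the interaction picture. Both diagonal
elements equal $\sum_ju_j^2\Delta_j$, and
$\langle-|\Delta|+\rangle=\sum_ju_j^2e^{2i\vartheta_j}\Delta_j$. The
difference $\varphi_+-\varphi_-$ rises linearly from $0$ to $2\chi$ and falls
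back. Hence $e^{i(\varphi_--\varphi_+)}$ has the average
$e^{-i\chi}\sin\chi/\chi$, which proves Eq.~(\ref{cone}). The third state is
nondegenerate with the pair whenever $\sin\chi\ne0$. The only real linear
relation among the side vectors of a nondegenerate triangle is that they sum
to zero. Since $\sum_j\Delta_j=0$, the splitting is nonzero in every
direction.

For optimality, consider any waveform and omit the constant in
Eq.~(\ref{bright}). The generator is then positive semidefinite with trace
$s$. The eigenphases of the propagator start at zero, never decrease, and sum
to $st$, which stays below $2\pi$ if $\omega>s$. Thus $E_1\ge-s/3$. If
$E_2=E_3$, then $E_2-E_1=-3E_1/2\le s/2$.

\emph{Four-step drive}: The waveform is symmetric about the middle of an $l=0$
step. With $l$ taken modulo $3$,
$\Delta=\sum_l(\xi|l+1\rangle\langle l|+\mathrm{H.c.})$, where
$\xi=\frac13\sum_j\Delta_je^{-2\pi ij/3}$ is a complex coordinate on the
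momentum plane. Define $\varphi_l(t)$ as above. The first-order coupling of the
pair is $\xi$ times
\begin{equation}
\int_0^Te^{i(\varphi_--\varphi_+)}dt=\frac{2e^{-ia/2}}{s}
\left(2\sin\frac a2+b\cos\frac a2\right),
\end{equation}
which vanishes under Eq.~(\ref{quad}). Let
$g_1=e^{i(\varphi_0-\varphi_+)}$, $g_2=e^{i(\varphi_--\varphi_0)}$ and
$I_n=\int_0^Tg_n\,dt$. Eliminating $|0\rangle$ from $U$ gives, up to a common
phase, the second-order element $-\xi^{*2}K$ from $|+\rangle$ to $|-\rangle$,
where
\begin{equation}
K=\int_0^T\!dt\int_0^t\!dt'\,g_2(t)g_1(t')+\frac{I_1I_2}{e^{i(2b-a)}-1}.
\end{equation}
The two diagonal elements are equal, because the effective Hamiltonian is real
and $|\pm\rangle$ are complex conjugates. The node therefore has $N=2$ whenever
$e^{i(2b-a)}\ne1$ and $K\ne0$. As $b\to0$, both $I_n$ tend to $2\pi/s$ while
$e^{i(2b-a)}-1=3ib+O(b^2)$. So $K$ is a meromorphic function of $b$ with a pole
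at $b=0$, and its zeros are isolated.

\emph{Sinusoidal drive}: In the frame where the detunings are modulated, the
perturbation is $Le^{i\omega t}+\mathrm{H.c.}$, with
$L=\frac{\delta_m}{2}(|2\rangle\langle2|+e^{i\phi_0}|3\rangle\langle3|)$. Put
$\Pi=1-|u\rangle\langle u|$ and $R(\nu)=(s|u\rangle\langle u|+\nu)^{-1}$. The
second-order Hamiltonian of the pair is
$-\Pi[L^\dagger R(\omega)L+LR(-\omega)L^\dagger]\Pi$. Its real part only shifts
the cone. The remaining part is
\begin{equation}
-\frac{\delta_m^2}{4}\sin\phi_0\,[R_{23}(\omega)-R_{23}(-\omega)]\,
\Pi\,i(|2\rangle\langle3|-|3\rangle\langle2|)\,\Pi.
\end{equation}
The last matrix has eigenvalues $\pm u_1$ on the pair, and
$R_{23}(\nu)=-su_2u_3/[\nu(s+\nu)]$. This yields Eq.~(\ref{gap}).

\begin{thebibliography}{99}
\bibitem{Oka} T. Oka and H. Aoki, Phys. Rev. B \textbf{79}, 081406(R) (2009).
\bibitem{Goldman} N. Goldman and J. Dalibard, Phys. Rev. X \textbf{4}, 031027
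(2014).
\bibitem{Eckardt} A. Eckardt, Rev. Mod. Phys. \textbf{89}, 011004 (2017).
\bibitem{Rudner} M. S. Rudner, N. H. Lindner, E. Berg, and M. Levin, Phys.
Rev. X \textbf{3}, 031005 (2013).
\bibitem{Castro} A. Castro \textit{et al.}, Phys. Rev. Research \textbf{4},
033213 (2022).
\bibitem{Flow} Z. Wang \textit{et al.}, Quantum control as renormalization
group flow, arXiv:2610.26154.
\bibitem{Brown} C. D. Brown \textit{et al.}, Science \textbf{377}, 1319 (2022).
\bibitem{Slager} R.-J. Slager, A. Bouhon, and F. N. \"Unal, arXiv:2208.12824.
\bibitem{Hu} Y. Hu \textit{et al.}, arXiv:2603.04489.
\bibitem{Perez} P. M. Perez-Piskunow, L. E. F. Foa Torres, and G. Usaj,
arXiv:1503.01797.
\bibitem{ZhangPRL} J.-Y. Zhang \textit{et al.}, Phys. Rev. Lett. \textbf{130},
043201 (2023).
\bibitem{Shi} K. Shi, X. Zhang, and W. Zhang, arXiv:2401.01250.
\bibitem{Min} H. Min and A. H. MacDonald, Phys. Rev. B \textbf{77}, 155416
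(2008).
\bibitem{Juz} G. Juzeli\=unas, J. Ruseckas, and J. Dalibard, Phys. Rev. A
\textbf{81}, 053403 (2010).
\bibitem{Campbell} D. L. Campbell, G. Juzeli\=unas, and I. B. Spielman, Phys.
Rev. A \textbf{84}, 025602 (2011).
\bibitem{Huang16} L. Huang \textit{et al.}, Nat. Phys. \textbf{12}, 540 (2016).
\bibitem{Meng} Z. Meng \textit{et al.}, Phys. Rev. Lett. \textbf{117}, 235304
(2016).
\bibitem{Valdes} A. Vald\'es-Curiel \textit{et al.}, Nat. Commun. \textbf{12},
593 (2021).
\bibitem{Huang18} L. Huang \textit{et al.}, Observation of Floquet band
topology change in driven ultracold Fermi gases, arXiv:1704.00132; published
version, Phys. Rev. A \textbf{98}, 013615 (2018).
\bibitem{Li} J.-S. Li and N. Khaneja, Phys. Rev. A \textbf{73}, 030302(R)
(2006).
\bibitem{Cao} X. Cao, J. Cui, M. H. Yung, and R.-B. Wu, arXiv:2309.05360.
\bibitem{Ahn} J. Ahn, S. Park, and B.-J. Yang, Phys. Rev. X \textbf{9}, 021013
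(2019).
\bibitem{Boas} R. P. Boas, \textit{Entire Functions} (Academic Press, New
York, 1954), Chap.~11.
\bibitem{Dykhne} A. M. Dykhne, Sov. Phys. JETP \textbf{14}, 941 (1962); J. P.
Davis and P. Pechukas, J. Chem. Phys. \textbf{64}, 3129 (1976).
\bibitem{Kim} L. Kim and M. Marvian, arXiv:2602.05343.
\bibitem{Krener} A. J. Krener, SIAM J. Control \textbf{12}, 43 (1974).
\bibitem{Dold} A. Dold, Contemp. Math. \textbf{19}, 65 (1983).
\bibitem{Viola} L. Viola, E. Knill, and S. Lloyd, Phys. Rev. Lett.
\textbf{82}, 2417 (1999).
\end{thebibliography}

\clearpage
\onecolumngrid

\textbf{Supplementary Information for ``Floquet band nodes of arbitrary
winding number in phase-modulated spin-orbit coupled Fermi gases''}

\section{Upper bound on the winding number}

We first show that the splitting at a node of winding $N$ is $O(|\kappa|^N)$.
Let $n$ be the lowest degree in the Taylor series of $h_x$ and $h_z$, and
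suppose that it occurs in $h_z$; the other case is the same. In polar
coordinates, $h_z/r^n$ is analytic and reduces at $r=0$ to a nonzero
trigonometric polynomial of degree at most $n$. By Rouch\'e's theorem, $h_z$
has at most $2n$ zeros on each small circle. A curve that winds $N$ times meets
the axis $h_z=0$ at least $2N$ times, so $n\ge N$.

Let $Z=\mathrm{diag}(1,0,-1)$, and consider the line of momenta through the
node on which $D=D(\mathbf k_0)+zZ$. The propagator is entire in $z$ and has
determinant $1$. Order its eigenvalues as
$|\lambda_1|\ge|\lambda_2|\ge|\lambda_3|$. The discriminant
$f(z)=\prod_{a<b}(\lambda_a-\lambda_b)^2$ is entire, vanishes to order at
least $2N$ at $z=0$, and satisfies
\begin{equation}
|f|=\left|\frac{\lambda_1}{\lambda_3}\right|^2
\prod_{a<b}\left|1-\frac{\lambda_b}{\lambda_a}\right|^2.\label{disc}
\end{equation}
Since $\|U^{\pm1}\|\le e^{T|\mathrm{Im}\,z|}$, the function $f$ has exponential
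type at most $4T$. For real $z$ the eigenvalues lie on the unit circle, so
$|f|\le27$. Bernstein's inequality \cite{Boas} states that an entire function
of exponential type $\sigma$, bounded by $C$ on the real axis, has its $j$th
derivative bounded there by $C\sigma^j$. Define
\begin{equation}
v=\max(\Omega_{\max}/\sqrt2,\,1/T),\qquad x=vT\ge1,\qquad y=5v/2.
\end{equation}
The Taylor series of $f$ at $z=0$ then gives
\begin{equation}
|f(iy)|\le27\sum_{j\ge2N}\frac{(10x)^j}{j!}\le27\cdot4^{-N}e^{20x}.
\label{fup}
\end{equation}

Next we bound $|f(iy)|$ from below. At $z=iy$ the equation of motion is
$\dot\psi=yZ\psi-i[D(\mathbf k_0)+V(t)]\psi$. Each row of $V$ has norm at most
$v$. With $\psi_\perp=(\psi_2,\psi_3)$ we have, for almost all $t$,
\begin{equation}
\frac{d|\psi_1|}{dt}\ge y|\psi_1|-v|\psi_\perp|,\qquad
\frac{d|\psi_\perp|}{dt}\le v|\psi_1|.
\end{equation}
Hence $q=|\psi_1|-2|\psi_\perp|$ obeys $\dot q\ge vq/2$, and it stays positive
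if $\psi(0)=|1\rangle$. The first inequality then gives
$|\psi_1(t)|\ge e^{2vt}$ for all $t\ge0$. The spectral radius formula yields
$|\lambda_1|\ge e^{2x}$. The same argument backwards in time, starting from
$|3\rangle$, yields $|\lambda_3|^{-1}\ge e^{2x}$.

Both $|\lambda_1|$ and $|\lambda_3|^{-1}$ are at most $e^{5x/2}$, so
$e^{-x/2}\le|\lambda_2|\le e^{x/2}$. Every ratio $|\lambda_b/\lambda_a|$ with
$a<b$ is therefore at most $e^{-3/2}$, and Eq.~(\ref{disc}) gives
\begin{equation}
|f(iy)|\ge(1-e^{-3/2})^6e^{8x}>e^{8x}/5.
\end{equation}
Comparison with Eq.~(\ref{fup}) shows that $4^N\le135e^{12x}$, so
$N\le8.66x+3.54$. Inserting $x\le1+\sqrt2\,\pi\Omega_{\max}/\omega$ proves
Eq.~(\ref{upper}). Symmetry was used only to define $N$. The same bound thus
limits the order of contact of two bands for every waveform.

\section{Construction of a node with prescribed winding number}

Choose the static detunings so that $D(\mathbf k_0)=0$. We write $\simeq$ for
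equality of Taylor series at $\mathbf k_0$ through total degree $N$. The
truncated series of $SU(3)$-valued functions form a finite-dimensional Lie
group $G$. Its Lie algebra consists of $su(3)$-valued polynomials in
$\mathbf k-\mathbf k_0$, truncated at degree $N$.

We first use auxiliary Hamiltonians $D+W(t)$. We call $W$ admissible if it is
Hermitian, has zero diagonal, and obeys
$\sum_{j<j'}|W_{jj'}|\le\Omega_{\min}/3$. Conjugation by a diagonal unitary
preserves both $D$ and admissibility. We use units in which
$\Omega_{\min}/3=1$, so that Eq.~(\ref{lower}) reads $T/2\ge400\pi N$. In the
last subsection we replace $W$ by phase steps at constant intensity.

\subsection{Exchange of two spin states}

Let only $W_{jj'}=w(t)$ and its conjugate be nonzero. Up to a scalar, the pair
evolves under $\frac d2\sigma_z+w\sigma_++w^*\sigma_-$, where $d=d_j-d_{j'}$.
We construct a pulse with $|w|\le1$ and duration $201N$ whose propagator has
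diagonal elements $O(d^{N+1})$.

The first part is the chirp
\begin{equation}
w(t)=(1-t^2/\tau^2)^{-4i\tau},\qquad|t|<\tau=100N,
\end{equation}
with propagator $C(d)$. We estimate $C_{11}$ for complex $d$ by the
complex-time method of adiabatic theory \cite{Dykhne}. On the real interval
$w^*=1/w$. Both $w$ and $1/w$ are analytic and bounded in the upper half disk,
so we may integrate along $t=\tau e^{i\phi}$, with $\phi$ running from $\pi$ to
$0$. On this arc $|w|=e^{4\tau(\phi-\pi/2)}$. The substitution
$\Psi=\mathrm{diag}(w^{1/2},w^{-1/2})\psi$ gives
\begin{equation}
i\dot\psi=\left[\frac{d+\delta}{2}\sigma_z+\sigma_x\right]\psi,\qquad
\delta=\frac{8\tau t}{\tau^2-t^2}=\frac{4i}{\sin\phi}.
\end{equation}
Let $\tilde C$ be the propagator of $\psi$ between two points of the arc. In
the limit where they approach its ends, $|C_{11}|=e^{-2\pi\tau}|\tilde C_{11}|$.

Put $S=e^{-i\beta\sigma_y/2}$ with
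$\beta=-i\,\mathrm{artanh}(\frac12\sin\phi)$, so that $\tan\beta=2/\delta$ and
$S=1$ at both ends. The vector $S^{-1}\psi$ evolves under
\begin{equation}
\mathcal E\sigma_z+\frac d2S^{-1}\sigma_zS-\frac{\dot\beta}{2}\sigma_y,\qquad
\mathcal E\,dt=-2\tau\sqrt{1-\tfrac14\sin^2\phi}\;(\cot\phi+i)\,d\phi.
\end{equation}
The three terms are controlled by
\begin{equation}
\int|\mathrm{Im}(\mathcal E\,dt)|\le2\pi\tau-\frac{\pi\tau}{8},\qquad
\|S^{-1}\sigma_zS\|=e^{|\beta|}\le\sqrt3,\qquad
\int\frac{|d\beta|}{2}=\ln\sqrt3.
\end{equation}
The arc has length $\pi\tau$, so Gronwall's inequality gives
\begin{equation}
|C_{11}|\le\sqrt3\exp\left(-\frac{\pi\tau}{8}+\frac{\sqrt3}{2}\pi\tau|d|\right)
\le\sqrt3\,e^{-\pi\tau/16}\qquad\text{for }|d|\le\tfrac1{16}.
\end{equation}
On this disk $C_{22}(d)=C_{11}(d^*)^*$ obeys the same bound. Integration along
the real axis gives $|C_{12}|\le e^{\tau/16}$. Since $\det C=1$, the ratio
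\begin{equation}
\varrho=-\frac{C_{11}}{C_{21}}=\frac{C_{11}C_{12}}{1-C_{11}C_{22}}
\end{equation}
is analytic on the disk, with $|\varrho|\le4e^{-\tau/8}$.

The second part removes the residual error exactly. It is a weak pulse $w(t)$
on $0\le t\le N$, taken to be a complex polynomial of degree at most $N$. Let
$F(d)$ be its propagator in the interaction picture. The $11$ element of the
combined pulse is a nonvanishing factor times $F_{11}C_{11}+F_{12}C_{21}$, so
we need $F_{12}\simeq F_{11}\varrho$. Below, $\|\cdot\|$ is the supremum over
the time interval or over the disk. The Dyson series gives
\begin{equation}
F_{12}=-i\int_0^Nw(t)e^{idt}dt+\mathcal R,\qquad
|\mathcal R|\le\sinh\nu-\nu,\qquad|F_{11}|\le\cosh\nu,
\end{equation}
where $\nu=Ne^{N/16}\|w\|\le e^{N/2}\|w\|$.

For a function $g$ analytic on the disk, let $\mathcal Mg$ be the unique
polynomial $w$ of degree at most $N$ with $-i\int_0^Nwe^{idt}dt\simeq g$.
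Cauchy's estimate bounds its moments for $j\le N$:
\begin{equation}
\left|\int_0^1w(Nx)x^jdx\right|\le\frac{j!\,16^j}{N^{j+1}}\|g\|\le16^N\|g\|.
\end{equation}
The shifted Legendre polynomial of degree $n$ is bounded by $1$ on $[0,1]$ and
has squared norm $1/(2n+1)$. The magnitudes of its coefficients sum to
$P_n(3)\le6^n$. Expanding $w(Nx)$ in these polynomials, we obtain
$\|\mathcal Mg\|\le(N+1)^296^N\|g\|\le e^{6N}\|g\|$.

The required condition is $w=\mathcal M(F_{11}\varrho-\mathcal R)$. For
$\|w\|\le e^{-4N}$ we have $\nu\le e^{-7N/2}$, $\cosh\nu\le2$ and
$\sinh\nu-\nu\le\nu^3/5$. The right side then has norm at most
\begin{equation}
e^{6N}\left(8e^{-25N/2}+\tfrac15e^{-21N/2}\right)<e^{-4N}.
\end{equation}
It depends continuously on $w$, so Brouwer's fixed point theorem gives a
solution. The $22$ element vanishes to the same order because the propagator is
in $SU(2)$ for real $d$. This completes the exchange pulse.

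\subsection{A short adjustable block}

We now find an admissible drive of duration less than $1$ with two properties.
Its propagator $A$ is diagonal through order $N$, and small changes of its step
durations move $A$ over a full neighborhood in $G$. We use a Borsuk--Ulam
argument. A related topological method was applied to dynamical decoupling in
Ref.~\cite{Kim}.

The matrices $-i(D+W)$, with $W$ constant and admissible, generate the Lie
algebra of $G$, by the commutator argument of ensemble control \cite{Li}.
Their span contains $-iD$ and all constant off-diagonal elements of $su(3)$,
and the latter generate $su(3)$. The commutator of $D$ with a coupling of $j$
and $j'$ is $d_j-d_{j'}$ times a nonzero constant matrix. Since $su(3)$ is
simple, we obtain all of $(d_j-d_{j'})\,su(3)$. The differences $d_j-d_{j'}$
span the linear forms in $\mathbf k-\mathbf k_0$, and $[su(3),su(3)]=su(3)$
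supplies all higher degrees.

We use Krener's theorem \cite{Krener} in the following form. If a family
generates the Lie algebra of a Lie group of dimension $r$, there are members
$X_1,\dots,X_r$ and arbitrarily small times $t_a>0$ at which
$(t_1,\dots,t_r)\mapsto e^{t_rX_r}\cdots e^{t_1X_1}$ has nonzero Jacobian. Fix
such a sequence $X_a=-i(D+W_a)$ and its times. Now replace each $W_a$ by
$\rho W_a$. The Jacobian is analytic in $\rho$ and nonzero at $\rho=1$. It is
therefore nonzero for all $0<\rho\le\rho_0$, for some $\rho_0\le1$.

For $c=\rho e^{i\phi}$ with $\rho\le\rho_0$, let $A_c$ be the propagator of this
sequence with couplings $\rho e^{i\phi Z}W_ae^{-i\phi Z}$. It is continuous in
$c$, including at $c=0$. Consider the product
\begin{equation}
A(\mathbf c)=A_{c_{\ell+1}}\cdots A_{c_1},\qquad
\mathbf c\in\mathbb C^{\ell+1},\quad|\mathbf c|=\rho_0,\qquad
\ell=\tfrac32(N+1)(N+2).
\end{equation}
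The number $\ell$ depends only on $N$, so the $t_a$ can be chosen to make the
total duration less than $1$. The three entries of $A(\mathbf c)$ above the
diagonal have $\ell$ complex Taylor coefficients through order $N$. Multiplying
$\mathbf c$ by $\zeta=e^{2\pi i/3}$ conjugates $A(\mathbf c)$ by
$e^{2\pi iZ/3}$, and so multiplies each of these coefficients by $\zeta$ or
$\zeta^2$.

If the coefficients never vanished together, normalizing them would give a
continuous map $S^{2\ell+1}\to S^{2\ell-1}$ that commutes with free
$\mathbb Z_3$ actions. Dold's theorem \cite{Dold} states that such a map
$S^m\to S^n$ requires $m\le n$. Hence some $A=A(\mathbf c)$ is lower triangular
through order $N$. Then $A^{-1}=A^\dagger$ is both lower and upper triangular
to that order, so $A$ is diagonal. At least one component of $\mathbf c$ is
nonzero. Varying the $r$ durations $\mathbf t$ of that factor gives propagators
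$A_{\mathbf t}$ such that $\mathbf t\mapsto A_{\mathbf t}$ is a local
diffeomorphism onto a neighborhood of $A$ in $G$.

\subsection{Three-state echo}

Let $X$ be the propagator of the exchange $1\leftrightarrow2$, followed by the
exchange $2\leftrightarrow3$ and by a waiting time with $W=0$. Through order
$N$, the matrix $Y=XA$ is a cyclic permutation times a diagonal matrix. The
cube of such a matrix is its determinant times the identity. Thus
\begin{equation}
Y^3\simeq1
\end{equation}
for every waiting time. This is a three-state form of decoupling by group
averaging \cite{Viola}.

For a constant diagonal unitary $P$ we have $PYP^{-1}\simeq QY$. Here $Q$ is the
constant diagonal matrix of ratios of cyclically adjacent entries of $P$. Every
diagonal element of $SU(3)$ has this form, and we choose
$Q=e^{-i\alpha\Lambda/2}$. The admissible drive with propagator
\begin{equation}
\Phi(\mathbf t)=(PYP^{-1})\,Y\,XA_{\mathbf t}\simeq QA^{-1}A_{\mathbf t}
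\end{equation}
lasts less than $1206N+3<400\pi N$, apart from its three equal waiting times. We
adjust these continuously with $\mathbf t$ so that the duration is exactly
$T/2$. Then $\Phi$ maps a small closed ball diffeomorphically onto a
neighborhood of $Q$ in $G$. For small $\epsilon>0$, the interior of its image
contains
\begin{equation}
B_*=e^{-i(\alpha\Lambda+\epsilon M_N)/2}.
\end{equation}

\subsection{Realization by phase steps}

Divide $[0,T/2]$ into $n$ equal cells. In each cell let $\overline W$ be the
average of $W$, and put $r_{jj'}=-2\overline W_{jj'}/\Omega_{jj'}$.
Admissibility gives
\begin{equation}
\sum_{j<j'}\left(|\mathrm{Re}\,r_{jj'}|+|\mathrm{Im}\,r_{jj'}|\right)
\le\frac{2\sqrt2}{3}<1.
\end{equation}
Take $\theta_j=l\pi/2$ and $\theta_{j'}=0$, and let the third phase equal $0$
and $\pi$ for equal times. On average this multiplies $\Omega_{jj'}$ by $i^l$
and cancels the other two couplings. Apply these twelve settings, in a fixed
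order, for fractions of the cell equal to the positive and negative parts of
$\mathrm{Re}\,r_{jj'}$ and $\mathrm{Im}\,r_{jj'}$. Divide the remaining time
equally between $l=0$ and $l=2$ for one pair. The resulting Raman term $V$ has
the same cell averages as $W$, and its step durations depend continuously on
$\mathbf t$.

Both $V$ and $W$ are bounded, and $\int_0^t(V-W)dt'=O(1/n)$ uniformly. An
integration by parts in Duhamel's formula shows that their propagators differ
by $O(1/n)$, uniformly in $\mathbf t$ and in bounded complex $\mathbf k$. By
Cauchy's estimate, the Taylor coefficients also converge uniformly. The phase
steps therefore define continuous maps $\Phi_n$ from the ball into $G$ that
converge uniformly to $\Phi$. The Brouwer degree of $\Phi$ at $B_*$ is $\pm1$
and is unchanged by a small uniform perturbation. For large $n$, some
phase-step drive consequently has a propagator $B\simeq B_*$.

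Finally, define the second half of the period by
$\theta_j(T-t)=-\theta_j(t)$. The waveform is symmetric, and the second half has
the transposed propagator $B^{\mathsf T}$. Since $B_*$ is a symmetric matrix,
\begin{equation}
U=B^{\mathsf T}B\simeq B_*^2=e^{-i(\alpha\Lambda+\epsilon M_N)},
\end{equation}
which is Eq.~(\ref{target}). For $3\alpha\notin2\pi\mathbb Z$ the third
eigenvalue is separated from the pair near $\mathbf k_0$. The projector onto the
pair is $\mathrm{diag}(1,1,0)+O(|\kappa|^{N+1})$, and
\begin{equation}
h_z+ih_x=\frac{\epsilon}{T}\kappa^N+O(|\kappa|^{N+1}).
\end{equation}
The touching at $\mathbf k_0$ is therefore isolated and has winding number $N$.

\end{document}
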